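# A short proof of Malliavin nondegeneracy for Hermite processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moldavskaya proved that the Malliavin determinants of the third-order Hermite process have negative moments of every order, and then extended this to all Hermite orders. We give a short direct proof, valid at every order. Euler's beta integral provides, for each time interval, an explicit direction in Wiener space that affects the increments of the process only on that interval. The theorem then reduces to the fact that a monic polynomial in one variable is small only near its roots. The same argument gives a stretched-exponential small-ball bound and estimates that are uniform over time grids.

## 1. Introduction

Let $B$ be an isonormal Gaussian process over $L^2(\mathbb R)$, with multiple integrals $I_r$ and Malliavin derivative $D$. Write $D_hV=\langle DV,h\rangle$, and let $\|\cdot\|_{k,p}$ be the norm of $\mathbb D^{k,p}$. The Malliavin matrix of a vector $X$ is $\Gamma_X=(\langle DX_i,DX_j\rangle)_{i,j}$. A vector with components in $\mathbb D^\infty$ is *nondegenerate* if $\mathbb E[(\det\Gamma_X)^{-p}]<\infty$ for all $p>0$.

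Fix an integer $q\ge2$ and $H\in(\frac12,1)$, and put
$$\beta=\frac12+\frac{1-H}{q}\in\Big(\frac12,1\Big).$$
The Hermite process of order $q$ is
$$Z_t=c_0\,I_q\Big(\int_0^t\prod_{i=1}^q(s-x_i)_+^{-\beta}\,ds\Big),$$
where $c_0>0$ is chosen so that $\mathbb E Z_1^2=1$. Here $x_+^{\theta}$ means $x^\theta$ for $x>0$ and $0$ otherwise. A *time interval* is a set $J=(a,b]$ with real $a<b$. We write $|J|=b-a$ and $Z(J)=Z_b-Z_a$.

**Theorem.** *Let $J_1,\dots,J_n$ be pairwise disjoint time intervals and let $X=(Z(J_1),\dots,Z(J_n))$. The positive constants below depend only on $q,H,n$ and the indices $m,p,k,\nu$. In particular, they do not depend on the intervals.*

**(a)** *For every integer $m\ge1$ and every $\varepsilon>0$,*
$$\mathbb P\{\|DZ_1\|_{L^2(0,1)}\le\varepsilon\}\le C_m\varepsilon^m .$$
*This probability is also at most $C\exp(-c\,\varepsilon^{-1/H})$. All negative moments of $\|DZ_1\|_{L^2(0,1)}$ are finite.*

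**(b)** *For every $p>0$,*
$$\mathbb E[(\det\Gamma_X)^{-p}]\le C\prod_{j=1}^n|J_j|^{-2Hp}.$$
*Both $X$ and every vector $(Z_{t_1},\dots,Z_{t_n})$ with distinct positive times are nondegenerate and have densities in the Schwartz space $\mathcal S(\mathbb R^n)$.*

**(c)** *For all integers $k\ge0$ and all $p\ge1$, we have $\|(\det\Gamma_X)^{-1}\|_{k,p}\le C\prod_j|J_j|^{-2H}$. For every multi-index $\nu$ and every $x\in\mathbb R^n$, the density $\rho_X$ of $X$ satisfies*
$$|\partial^\nu\rho_X(x)|\le C\prod_{j=1}^n|J_j|^{-H(1+\nu_j)}\,\exp\Big\{-c\sum_{j=1}^n\Big(\frac{|x_j|}{|J_j|^H}\Big)^{2/q}\Big\}.$$

For $q=3$ this contains the main theorem of [5], which is Theorem 2.2 there. It also contains Theorems 2.1 and 2.3 and Proposition 6.1 of that paper.

### Previous results

Loosveldt, Nachit, Nourdin and Tudor [2] proved absolute continuity of the finite-dimensional distributions at every order. They used the Gram factorization of the determinant and a strong local nondeterminism theorem for Malliavin derivatives. In [3] they proved nondegeneracy and density bounds for $q=2$.

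I know of two proofs that cover $q=3$, both due to Moldavskaya.

* The proof in [5] is specific to $q=3$. It uses two injectivity results for fractional integrals and an operator factorization to show that directional derivatives are quadratic forms of infinite rank. Compactness gives a uniform bound on their singular values, and Fourier inversion gives bounded joint densities. The passage from one time to several uses the local nondeterminism theorem of [2].
* The proof in [6] covers every $q$ and avoids local nondeterminism. It is an induction on the chaos order over compact families of weighted integrals $\int w\,dZ$. It needs an analyticity lemma to keep these families admissible, a net argument on spheres, and a uniform version of Malliavin's density criterion at each step [6, Lemmas 3.4, 3.6, 4.1, 4.2]. The weighted families enter even when the target is the process $Z$ itself. That paper does not recover the grid-uniform estimates of [3, 5]; see [6, Remark 2.5].

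### What is new

The main contribution is the proof. All the negative-moment bounds follow from one beta integral (Lemma 1) and one conditioning argument (Lemma 2). They require no spectral theory, Fourier analysis, compactness, analyticity or induction on the order. They also use no density criterion and no result from [2, 3, 5, 6]. Malliavin's criterion enters only at the end, to pass from nondegeneracy to densities.

The proof also gives three improvements, which are new to my knowledge:

1. The small-ball bound in (a) is stretched-exponential, whereas those of [5, 6] are polynomial of arbitrary order.
2. The grid-uniform estimates in (b) and (c) hold for $q\ge4$.
3. The density bound holds on all of $\mathbb R^n$, including the mixed orthants excluded in [5, Remark 2.4].

The results of [6] on general weights $w$ are not treated here.

### Sources of ideas

Bounding the gradient from below by many directional derivatives is the starting point of [5, 6], and the Gram factorization is used as in [2]. The computation in Lemma 1 is that of [6, Lemma 3.3], applied to a different direction. The directions in [5, 6] are smooth and compactly supported. Ours are unbounded and have unbounded support, and it is their *fractional integrals* that are localized. They come from Abel's inversion formula and are time-reversed Mandelbrot–Van Ness kernels [4].

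Testing against a localized dual function is a classical route to Gaussian local nondeterminism [8]. Conditioning on all but one Gaussian direction is the simplest case of the stratification method [1].

## 2. Two lemmas

For a time interval $J$ and $0\le r\le q$, put
$$f_{r,J}(x_1,\dots,x_r)=\int_J\prod_{i=1}^r(s-x_i)_+^{-\beta}\,ds,\qquad G_r(J)=c_0\,I_r(f_{r,J}).$$
Thus $G_q(J)=Z(J)$ and $G_0(J)=c_0|J|$. Set $G_r(\emptyset)=0$.

These kernels are square integrable. Indeed, $\int(s-x)_+^{-\beta}(t-x)_+^{-\beta}dx=b_\beta|s-t|^{1-2\beta}$, where $b_\beta=\int_0^\infty v^{-\beta}(1+v)^{-\beta}dv<\infty$. Since $r(2\beta-1)\le2-2H<1$, Tonelli's theorem gives
$$\|f_{r,J}\|^2=b_\beta^{\,r}\int_J\int_J|s-t|^{-r(2\beta-1)}\,ds\,dt<\infty .$$
In particular, $\mathbb E Z(J)^2=|J|^{2H}$.

For a time interval $A=(a,b]$, define
$$h_A(x)=\frac{\sin\pi\beta}{\pi}\Big[(x-a)_+^{\beta-1}-(x-b)_+^{\beta-1}\Big].$$
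This function lies in $L^2(\mathbb R)$, because its singularities have exponent $\beta-1>-\frac12$ and it is $O(x^{\beta-2})$ at $+\infty$. By translation and scaling,
$$\|h_A\|=\kappa|A|^{\beta-1/2}=\kappa|A|^{(1-H)/q},\qquad\kappa=\|h_{(0,1]}\|>0.\tag{1}$$

**Lemma 1.** *For all time intervals $A,J$ and $1\le r\le q$,*
$$D_{h_A}G_r(J)=r\,G_{r-1}(A\cap J).$$

*Proof.* Euler's beta integral gives
$$\int_{\mathbb R}(s-x)_+^{-\beta}(x-a)_+^{\beta-1}\,dx=\frac{\pi}{\sin\pi\beta}\,\mathbf 1_{\{s>a\}}.$$
Hence $\int(s-x)_+^{-\beta}h_A(x)\,dx=\mathbf 1_A(s)$, and the same integral with $|h_A|$ is at most $2$. Fubini's theorem therefore applies at every $y\in\mathbb R^{r-1}$ with $f_{r-1,J}(y)<\infty$, so at almost every $y$. It gives
$$\int_{\mathbb R}f_{r,J}(y,x)h_A(x)\,dx=\int_J\mathbf 1_A(s)\prod_{i=1}^{r-1}(s-y_i)_+^{-\beta}\,ds=f_{r-1,A\cap J}(y).$$
Now apply the standard formula $D_hI_r(f)=rI_{r-1}\big(\int f(\cdot,x)h(x)\,dx\big)$, valid for symmetric $f\in L^2(\mathbb R^r)$ and $h\in L^2(\mathbb R)$. ∎

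**Lemma 2.** *Let $V_1,\dots,V_N$ belong to the Wiener chaos of order $d\ge1$. Let $u_1,\dots,u_N\in L^2(\mathbb R)$ be unit vectors, not necessarily orthogonal, and let $\ell>0$ be a constant. Suppose that, for every $k$,*
$$D_{u_k}V_i=0\quad(i\ne k),\qquad (D_{u_k})^dV_k=d!\,\ell .$$
*Then, for every $\eta>0$,*
$$\mathbb P\Big\{\max_{k\le N}|V_k|\le\eta\Big\}\le\big(d\,(\eta/\ell)^{1/d}\big)^N.$$

*Proof.* Fix $k$, and put $u=u_k$, $\xi=B(u)$ and $\mathcal F=\sigma(B(g):g\perp u)$, completed by null sets. The variable $\xi$ is standard normal and independent of $\mathcal F$.

A symmetric kernel $f\in L^2(\mathbb R^d)$ is the symmetrization of a sum $\sum_{j=0}^d u^{\otimes j}\otimes f_j$, with $f_j$ a symmetric tensor of order $d-j$ over $u^\perp$. All contractions between $u$ and $f_j$ vanish. The product formula for multiple integrals [7, §1.1] thus gives
$$I_d(f)=\sum_{j=0}^d\mathrm{He}_j(\xi)\,I_{d-j}(f_j),$$
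where $\mathrm{He}_j$ is the monic Hermite polynomial of degree $j$. The factors $I_{d-j}(f_j)$ are $\mathcal F$-measurable and are annihilated by $D_u$, while $D_u\xi=1$. So each $V_i$ is a polynomial in $\xi$ of degree at most $d$ with $\mathcal F$-measurable coefficients, and $D_u$ acts on it as $\partial/\partial\xi$.

The hypotheses now say that $V_i$ is $\mathcal F$-measurable for $i\ne k$, and that $V_k$ has leading term $\ell\xi^d$.

Put $\delta=(\eta/\ell)^{1/d}$, and consider any fixed polynomial $P(t)=\ell\prod_{j=1}^d(t-z_j)$ with $z_j\in\mathbb C$. If $t$ is real and $|P(t)|\le\eta$, then $|t-\operatorname{Re}z_j|\le\delta$ for some $j$. The density of $\xi$ is less than $\frac12$, so $\mathbb P\{|P(\xi)|\le\eta\}\le d\delta$. By independence, $\mathbb P\{|V_k|\le\eta\mid\mathcal F\}\le d\delta$. Hence
$$\mathbb P\{|V_i|\le\eta\text{ for all }i\le k\}\le d\delta\;\mathbb P\{|V_i|\le\eta\text{ for all }i<k\}.$$
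Apply this for $k=N,\dots,1$. ∎

## 3. Proof of nondegeneracy

Put $u_A=h_A/\|h_A\|$. Call $A$ a *cell* of $J$ if it is one of the pieces obtained by cutting $J$ into $N$ equal time intervals, for some $N\ge1$. There are countably many cells. Define
$$S(J)=|J|^{-H}\sup_{A\text{ a cell of }J}|D_{u_A}Z(J)|.$$
We show that $S(J)$ is rarely small, and that it bounds both the gradient and the determinant from below.

**Step 1: $S(J)$ is rarely small.** Cut $J$ into $N$ equal cells $A_1,\dots,A_N$. Put $d=q-1$ and $u_k=u_{A_k}$. By Lemma 1,
$$V_k:=D_{u_k}Z(J)=\frac{q\,G_d(A_k)}{\|h_{A_k}\|}.$$
The cells are disjoint, so Lemma 1 gives $D_{u_k}V_i=0$ for $i\ne k$. Applying Lemma 1 a further $d$ times to $V_k$ and using (1),
$$(D_{u_k})^dV_k=\frac{q!\,c_0|A_k|}{\|h_{A_k}\|^q}=d!\,\lambda\Big(\frac{|J|}N\Big)^H,\qquad\lambda=q\,c_0\,\kappa^{-q}.$$
Use Lemma 2 with $\ell=\lambda(|J|/N)^H$ and $\eta=\varepsilon|J|^H$. With $K=d^d/\lambda$, it gives
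$$\mathbb P\{S(J)\le\varepsilon\}\le(KN^H\varepsilon)^{N/d}\qquad\text{for all }N\ge1,\ \varepsilon>0.\tag{2}$$
Taking $N=md$ yields $\mathbb P\{S(J)\le\varepsilon\}\le C_m\varepsilon^m$. For $0<p<m$ it follows that
$$\mathbb E[S(J)^{-p}]\le1+p\int_0^1\varepsilon^{-p-1}\,\mathbb P\{S(J)\le\varepsilon\}\,d\varepsilon\le1+\frac{pC_m}{m-p},\tag{3}$$
uniformly in $J$.

Taking instead $N=\lfloor(eK\varepsilon)^{-1/H}\rfloor$ yields
$$\mathbb P\{S(J)\le\varepsilon\}\le e^{-N/d}\le C\exp(-c\,\varepsilon^{-1/H}),$$
where the first inequality is trivial if $N=0$.

**Step 2: the gradient.** Let $A$ be a cell of $(0,1]$. The function $u_A$ vanishes on $(-\infty,0]$. Also $D_xZ_1=0$ for $x\ge1$, because the kernel of $Z_1$ vanishes when one of its arguments is at least $1$. Hence
$$|D_{u_A}Z_1|=\Big|\int_0^1D_xZ_1\,u_A(x)\,dx\Big|\le\|DZ_1\|_{L^2(0,1)}.$$
Thus $\|DZ_1\|_{L^2(0,1)}\ge S((0,1])$, and Step 1 proves (a).

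**Step 3: the determinant.** Let $Y_j=|J_j|^{-H}Z(J_j)$ and $E_j=\operatorname{span}\{DY_i:i<j\}$. The Gram–Schmidt formula for a Gram determinant reads
$$\det\Gamma_Y=\prod_{j=1}^n\operatorname{dist}(DY_j,E_j)^2.$$
Let $A$ be a cell of $J_j$. For $i<j$ we have $A\cap J_i=\emptyset$, so $\langle DY_i,u_A\rangle=0$ by Lemma 1. Thus $u_A$ is a unit vector orthogonal to $E_j$, and
$$\operatorname{dist}(DY_j,E_j)\ge|\langle DY_j,u_A\rangle|.$$
Almost surely this holds for all cells at once. Therefore
$$\det\Gamma_Y\ge\prod_{j=1}^nS(J_j)^2.$$
By Hölder's inequality and (3),
$$\mathbb E[(\det\Gamma_Y)^{-p}]\le\prod_{j=1}^n\mathbb E[S(J_j)^{-2np}]^{1/n}\le C,\tag{4}$$
uniformly in the intervals. Since
$$\det\Gamma_X=\det\Gamma_Y\prod_{j=1}^n|J_j|^{2H},\tag{5}$$
the inequality in (b) follows.

Finally, order the given times as $0=t_0<t_1<\dots<t_n$ and take $J_j=(t_{j-1},t_j]$. Then $(Z_{t_1},\dots,Z_{t_n})=LX$, where $L$ is triangular with unit diagonal. Its Malliavin matrix $L\Gamma_XL^{\mathsf T}$ has the same determinant as $\Gamma_X$. Elements of a Wiener chaos belong to $\mathbb D^\infty$, so both vectors in (b) are nondegenerate. ∎

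## 4. The statements about densities

What remains is the routine passage from nondegeneracy to densities. We follow [3, 5], adding a change of signs to cover all orthants. Two textbook facts are used.

**Hypercontractivity** [7, §§1.4.3, 1.5]. If $V$ lies in the $q$-th chaos and $\mathbb EV^2=1$, then $\|V\|_{L^p}\le(p-1)^{q/2}$ and $\|V\|_{k,p}\le C(q,k,p)$ for all $p\ge2$ and $k\ge0$.

Markov's inequality with $p=(t/e)^{2/q}$ then gives
$$\mathbb P\{|V|\ge t\}\le\exp\{2-(t/e)^{2/q}\},\qquad t\ge0.\tag{6}$$
The bound is trivial when this value of $p$ is less than $2$.

**Malliavin's criterion** [7, Propositions 2.1.4 and 2.1.5, with the accompanying estimate of the weights]. A nondegenerate vector $U=(U_1,\dots,U_n)$ has a density $\rho_U\in\mathcal S(\mathbb R^n)$. For each multi-index $\nu$ there is a random variable $W_\nu$ such that
$$\partial^\nu\rho_U(y)=\mathbb E\big[\mathbf 1_{\{U_1>y_1,\dots,U_n>y_n\}}W_\nu\big],\qquad y\in\mathbb R^n.$$
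The norm $\|W_\nu\|_{L^2}$ is bounded in terms of $n$, $\nu$ and upper bounds for finitely many of the norms $\|U_j\|_{k,p}$ and $\|(\det\Gamma_U)^{-1}\|_{L^p}$.

The first assertion of this criterion completes the proof of (b).

**Proof of (c).** Each $Y_j$ lies in the $q$-th chaos and has variance one. Its Sobolev norms are therefore bounded uniformly in the intervals. By the Leibniz rule and Hölder's inequality, so are those of $\Delta=\det\Gamma_Y$.

For $\eta>0$ and $k\ge1$, the chain rule expresses $D^k[(\Delta+\eta)^{-1}]$ as a fixed linear combination of symmetrizations of the terms
$$(\Delta+\eta)^{-1-i}\,D^{k_1}\Delta\otimes\dots\otimes D^{k_i}\Delta,\qquad k_1,\dots,k_i\ge1,\quad k_1+\dots+k_i=k.$$
By (4) and Hölder's inequality, these terms and $(\Delta+\eta)^{-1}$ are uniformly bounded in every $L^p$. They converge in $L^p$ as $\eta\downarrow0$, by dominated convergence. Hence $\|\Delta^{-1}\|_{k,p}\le C$, and (5) gives the first claim.

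For the second claim, fix $y\in\mathbb R^n$ and choose signs $\sigma_j\in\{-1,1\}$ with $\sigma_jy_j=|y_j|$. The vector $U=(\sigma_jY_j)_{j\le n}$ has the same Malliavin determinant and the same Sobolev norms as $Y$. By (4), its weight $W_\nu$ is bounded in $L^2$, uniformly in the intervals and the signs. Apply Cauchy–Schwarz, and then apply (6) to a coordinate where $|y_j|$ is largest:
$$
\begin{aligned}
|\partial^\nu\rho_Y(y)|&=|\partial^\nu\rho_U(|y_1|,\dots,|y_n|)|\\
&\le C\,\mathbb P\{\sigma_jY_j>|y_j|\text{ for all }j\}^{1/2}\\
&\le C\exp\Big\{-c\max_j|y_j|^{2/q}\Big\}
\le C\exp\Big\{-\frac cn\sum_{j=1}^n|y_j|^{2/q}\Big\}.
\end{aligned}
$$
Finally,
$$\rho_X(x)=\Big(\prod_{j=1}^n|J_j|^{-H}\Big)\,\rho_Y\Big(\frac{x_1}{|J_1|^H},\dots,\frac{x_n}{|J_n|^H}\Big).$$
Differentiating this identity gives the density bound in (c). ∎
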